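\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Spirals moving by forced mean curvature motion:\\ uniqueness and existence without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spiral attached at the origin and moving with normal velocity $c+\kappa$. Forcadel, Imbert and Monneau proved a comparison principle for solutions that stay at bounded distance from a globally Lipschitz initial datum. We remove these assumptions: a sub-solution lies below a super-solution as soon as it does so almost everywhere at the initial time. Every locally bounded measurable datum then generates a unique solution, which is smooth up to the origin at positive times. In particular, a spiral winding infinitely often around the origin unwinds instantly. We also show that the assumption of a spiral shape cannot be dropped: for the level-set equation, comparison holds when the initial level sets are spirals, and can fail when they are general smooth embedded curves.
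\end{abstract}

\section{Introduction}

Let $c\in\R$. We study plane curves that join the origin to infinity and obey the law
\begin{equation}\label{law}
V_n=c+\kappa,
\end{equation}
where $V_n$ is the normal velocity and $\kappa$ the curvature. For a curve written in polar coordinates as $\theta=-u(t,r)$, the law becomes
\begin{equation}\label{E}
ru_t=c\sqrt{1+r^2u_r^2}+u_r\,\frac{2+r^2u_r^2}{1+r^2u_r^2}+\frac{ru_{rr}}{1+r^2u_r^2},\qquad t>0,\ r>0 .
\end{equation}
Our aim is to show that this equation is well posed with no information at all at $r=0$ or at $r=\infty$.

\subsection{Motivations and known results}

\paragraph{Crystal growth.} The law \eqref{law} was derived by Burton, Cabrera and Frank \cite{BCF} for a step that emanates from a screw dislocation on a crystal surface. Most mathematical studies replace the dislocation by a hole of positive radius, on which a boundary condition is prescribed; see for instance \cite{GIK,Oh,LS}.

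\paragraph{Spirals in the whole plane.} The problem without a hole was first treated by Forcadel, Imbert and Monneau \cite{FIM1}. They compare a sub-solution $u$ and a super-solution $v$ such that $u(0,\cdot)\le u_0\le v(0,\cdot)$, provided that
\begin{equation}\label{old}
u_0\ \text{is globally Lipschitz},\qquad u-u_0\le C,\qquad v-u_0\ge -C .
\end{equation}
They construct a viscosity solution when $u_0$ also has bounded curvature, and prove that it is smooth for $r>0$ under a further compatibility condition at the origin. For such compatible data, the sequel \cite{FIM2} gives $C^{1+1/6,\,2+1/3}_{t,r}$ regularity up to $r=0$. We know of no later weakening of \eqref{old}.

Three problems are left open in \cite{FIM1}. The first is the smoothness of solutions with incompatible data. The second (Question~A there) concerns data with $u_0(0^+)=\pm\infty$ or with super-linear growth. The third (Question~B) concerns uniqueness, and comparison for the level-set equation, when the curves are not spirals.

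\paragraph{Entire graphs.} For entire graphs moving by curve shortening, with no forcing and no attached point, uniqueness without growth conditions is due to Chou and Zhu \cite{CZ}; see also Barles, Biton and Ley \cite{BBL}. Daskalopoulos and S\'aez \cite{DS} gave a short proof, which also covers rotationally symmetric graphs. It is an $L^1$ estimate for the difference of the slopes, modelled on the work of Herrero and Pierre \cite{HP} on fast diffusion. Existence for rough unforced graphs is studied in \cite{ES3,CK,ST}.

\paragraph{Main new ideas.} We borrow from \cite{HP,DS} the idea of estimating slopes in $L^1$, and add three ingredients.

First, we use a weight that behaves like $r^3$ near the origin. With it, whatever happens at $r=a$ changes the solution by at most $O(a)$ on compact sets.

Second, slopes are not available for rough data, and the forcing term destroys the conservation of area. We recover $L^2$ stability, with no gradient bound, through the weight $e^{2cru/\pi}$. The constant $2c/\pi$ makes curvature and forcing cancel on the steep parts of the curve.

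Third, we bound the gradient at the origin by comparing the slope of the spiral with that of a slightly off-centre shrinking circle. This is in the spirit of Angenent's intersection arguments \cite{An}.

\subsection{The geometric formulation}

\paragraph{Spirals.} As in \cite{FIM1}, a spiral is a curve $\{re^{-iu(t,r)}:r>0\}$. Set $\alpha=\arctan(ru_r)$ and $\sigma=\sin\alpha$. The curvature is $\kappa=\sigma_r+\sigma/r$, and \eqref{E} takes the two equivalent forms
\begin{equation}\label{div}
u_t=c\sqrt{r^{-2}+u_r^2}+\frac{u_r}{r}+\frac{\alpha_r}{r},\qquad\qquad u_t=\frac{c+\kappa}{r\cos\alpha}.
\end{equation}

\paragraph{Level sets.} Let $\Omega=\{(r,\theta):r>0,\ \theta\in\R\}$ be the universal cover of the punctured plane, with local Cartesian coordinate $X=re^{i\theta}$. The level-set form of \eqref{law} is
\begin{equation}\label{LS}
U_t=H_c[U]:=c|DU|+\widehat{DU}^\perp\cdot D^2U\,\widehat{DU}^\perp\qquad\text{in }(0,T)\times\Omega .
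\end{equation}
As in \cite{Oh,FIM1}, we always require $U-\theta$ to be $2\pi$-periodic in $\theta$. The function $U=\theta+u(t,r)$ solves \eqref{LS} exactly when $u$ solves \eqref{E}.

\subsection{Main results}

\paragraph{Comparison principle.} Sub- and super-solutions are understood in the viscosity sense (Definition~\ref{def}).

\begin{theo}[Comparison principle]\label{th:comp}
Let $c\in\R$ and $0<T\le\infty$. Let $u$ be a sub-solution and $v$ a super-solution of \eqref{E} on $[0,T)\times(0,\infty)$. If $u(0,r)\le v(0,r)$ for almost every $r>0$, then $u\le v$ in $(0,T)\times(0,\infty)$.
\end{theo}

The proof is local and quantitative. If $u$ and $v$ are only given for $a\le r\le b$, it shows that $u-v\le C(a+b^{-2})$ on compact sets, with $C$ independent of $u$ and $v$.

\paragraph{Existence theorem.} Let $u_0\in L^\infty_{loc}(0,\infty)$. By a \emph{solution with datum} $u_0$ we mean a viscosity solution $u$ of \eqref{E} in $(0,\infty)^2$ with two properties: it is bounded on $(0,T)\times J$ for every finite $T$ and every compact $J\subset(0,\infty)$, and $u(t,\cdot)\to u_0$ in $L^1_{loc}(0,\infty)$ as $t\to0$.

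\begin{theo}[The Cauchy problem]\label{th:cauchy}
For every $c\in\R$ and $u_0\in L^\infty_{loc}(0,\infty)$, there is exactly one solution $u$ with datum $u_0$. Moreover:
\begin{itemize}
\item[(i)] $u\in C^\infty((0,\infty)\times[0,\infty))$, and $c+2u_r(t,0)=0$ for all $t>0$;
\item[(ii)] $u(t,r)\to u_0(r_0)$ as $(t,r)\to(0,r_0)$, whenever $u_0$ is continuous at $r_0>0$;
\item[(iii)] $u$ is non-decreasing with respect to $u_0$. For $t>0$, it lies above every sub-solution whose initial value is $\le u_0$ a.e., and below every super-solution whose initial value is $\ge u_0$ a.e.
\end{itemize}
\end{theo}

These theorems settle Question~A and the smoothness problem. For example, $u_0$ may oscillate with unbounded amplitude as $r\to0$. At every positive time the curve is nevertheless smooth up to its end point.

Local boundedness cannot be replaced by membership of $L^p_{loc}$ with $p<\infty$. This contrasts with unforced graphs \cite{CK}.

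\begin{pro}[Unbounded data]\label{pro:blow}
Let $c>0$, $N>\pi/(2c)$ and $u_0(r)=N\big(\ln\frac1{|r-1|}\big)_+$. As $M\to\infty$, the solutions with data $\min(u_0,M)$ tend to $+\infty$ on a non-empty open subset of $(0,\infty)^2$.
\end{pro}

\paragraph{More general shapes.} The only structural assumption left is that the curves are spirals. It would be natural to hope that comparison holds for \eqref{LS} in general, which is the statement sought in Question~B. It does not.

\begin{theo}[The level-set equation]\label{th:ls}
Let $c\in\R$.
\begin{itemize}
\item[(i)] Let $U$ be a sub-solution and $V$ a super-solution of \eqref{LS} with $U(0,\cdot)\le U_0\le V(0,\cdot)$. If $U_0$ is continuous and non-decreasing in $\theta$, then $U\le V$.
\item[(ii)] There is a smooth $U_0$ without critical points, with $U_0-\theta$ bounded and periodic, for which comparison fails. Each level set of $U_0$ is a smooth embedded curve from the origin to infinity. There are $T,\Lambda>0$, a sub-solution $\underline U$ and a super-solution $\overline U$ on $[0,T)\times\Omega$ such that
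\[
|\underline U-U_0|\le\Lambda t,\qquad|\overline U-U_0|\le\Lambda t,
\]
and $\underline U\ge\overline U+\frac15$ on a non-empty open set.
\end{itemize}
\end{theo}

In (ii), the curve hits its own end point. It may then stay attached there or break away, and \eqref{LS} allows both. It follows that this datum has two distinct solutions in Ishii's discontinuous sense (Remark~\ref{rem:perron}).

\paragraph{Open questions.} We do not know which extra condition at the origin restores uniqueness for general curves. Nor do we determine the exact class of admissible unbounded data. Propositions~\ref{pro:blow} and~\ref{pro:L2} suggest that the local integrability of $e^{2cru_0/\pi}$ is the relevant condition.

\paragraph{Organization of the article.} Section~\ref{s:prel} contains definitions and an auxiliary periodic problem. Section~\ref{s:smooth} proves the two main estimates for smooth solutions, and Section~\ref{s:comp} deduces Theorem~\ref{th:comp}. Theorem~\ref{th:cauchy} and Proposition~\ref{pro:blow} are proved in Section~\ref{s:ex}, and Theorem~\ref{th:ls} in Section~\ref{s:ls}. The interior gradient estimate is proved in the Appendix.

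\paragraph{Notation.} We write $a_+=\max(a,0)$. For $p\in\R^2\setminus\{0\}$, we set $\hat p=p/|p|$ and $p^\perp=(-p_2,p_1)$. The letters $J$ and $K$ denote compact intervals of $(0,\infty)$. Constants $C$ may change from line to line.

\section{Preliminaries}\label{s:prel}

\subsection{Viscosity solutions and interior estimates}

We write \eqref{E} as $u_t=F(r,u_r,u_{rr})$, where $F(r,p,Y)=A(r,p)Y+B(r,p)$ and
\[
A=\frac1{1+r^2p^2},\qquad B=\frac cr\sqrt{1+r^2p^2}+\frac pr\,(1+A).
\]
With $\alpha=\arctan(rp)$, we have
\begin{equation}\label{coef}
A=\cos^2\alpha,\qquad pA_p=rA_r=-2A\sin^2\alpha,\qquad B_p=c\sin\alpha+\frac{1+A+pA_p}{r}.
\end{equation}
For $r$ in a compact subset of $(0,\infty)$, it follows that
\begin{equation}\label{coef2}
|pA|+|B_p|+|B-pB_p|\le C,\qquad |B_r|\le C(1+|p|).
\end{equation}

\begin{defi}\label{def}
Let $I\subset(0,\infty)$ be an interval. An upper semi-continuous function $u:[0,T)\times I\to\R$ is a sub-solution if $\phi_t\le F(r,\phi_r,\phi_{rr})$ at every interior point where $u-\phi$ has a local maximum, for every smooth $\phi$. Super-solutions are lower semi-continuous and are defined symmetrically. A solution is a continuous function that is both.
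\end{defi}

The equation is invariant under $(u,c)\mapsto(-u,-c)$; we refer to this as \emph{symmetry}.

A sub-solution $u$ that lies below a smooth super-solution $w$ on the parabolic boundary of $[0,T']\times J$ lies below it in $[0,T')\times J$. Indeed, for $\eta>0$, the function $u-w-\eta/(T'-t)$ cannot have an interior maximum.

\begin{lem}[Interior estimates]\label{lem:int}
A family of smooth solutions of \eqref{E} that is locally uniformly bounded in an open subset of $(0,\infty)^2$ is bounded there in $C^k_{loc}$ for every $k$.
\end{lem}

The proof is given in the Appendix.

\subsection{A periodic problem}

Given $J=[a,b]$, we regard $J$ as an arc of the circle $\T_J=\R/2b\Z$. We fix a smooth positive function $\rho$ on $\T_J$ with $\rho(x)=x$ on $J$. For $f,g\in C^\infty(\T_J)$, consider
\begin{equation}\label{P}
w_t=F(\rho(x),w_x,w_{xx})+f(x),\qquad w(0,\cdot)=g .
\end{equation}
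By the classical theory \cite{LSU}, this problem has a unique smooth solution, which depends smoothly on parameters in $g$ and exists as long as $w_x$ stays bounded.

At a spatial maximum of $p=w_x$ we have $p_t\le\rho'B_r+f'\le C(1+|p|)$, and similarly at a minimum. The solution is therefore global.

When $f=0$ we denote the solution by $S_Jg$. It solves \eqref{E} for $r\in J$. By the maximum principle, $S_J$ preserves order and
\begin{equation}\label{sup}
|S_Jg(t,x)|\le\|g\|_\infty+|c|\,t/\min\rho .
\end{equation}

\section{Two estimates for smooth solutions}\label{s:smooth}

\subsection{The influence of the origin and of infinity}

\begin{pro}\label{pro:key}
Given $T<\infty$ and $K$, there is $C=C(c,T,K)$ with the following property. Let $0<a\le1/C$ and $b\ge C$. Let $w^1,w^2$ be smooth solutions of \eqref{E} on $[0,T]\times[a,b]$ with the same initial values. Then
\[
|w^1-w^2|\le C(a+b^{-2})\qquad\text{on }[0,T]\times K .
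\]
\end{pro}

\begin{proof}
Set $\ell=1/(1+|c|)$ and $\nu=|c|+1/\ell$. Enlarging $K=[k_1,k_2]$, we may assume $k_1\le\ell/2$ and $k_2\ge\ell$. We suppose that $4a\le k_1$ and $b\ge4(k_2+\nu T)$.

\medskip\noindent{\bf Step 1: an inequality for the slopes.}
Let $z=w^1-w^2$, $q=z_r$ and $\gamma=\arctan(rw^1_r)-\arctan(rw^2_r)$. Then $\gamma$ has the sign of $q$, and
\begin{equation}\label{gam}
|\gamma|\le\min(\pi,r|q|).
\end{equation}
By \eqref{div}, there is a smooth function $h$ such that
\begin{equation}\label{z}
z_t=hq+\gamma_r/r,\qquad |h-1/r|\le|c| .
\end{equation}
Hence $q_t=(hq)_r+(\gamma_r/r)_r$.

Let $\phi\ge0$ be smooth and vanish near $r=a$ and $r=b$. Multiply the equation for $q$ by $\phi\tanh(n\gamma)$, integrate, and let $n\to\infty$. Almost everywhere, $\operatorname{sgn}(q)q_t=|q|_t$ and $\operatorname{sgn}(q)(hq)_r=(h|q|)_r$. Moreover,
\[
\int\Big(\frac{\gamma_r}r\Big)_r\phi\tanh(n\gamma)\,dr\le-\int\gamma_r\tanh(n\gamma)\frac{\phi_r}r\,dr\ \longrightarrow\ \int|\gamma|\Big(\frac{\phi_r}r\Big)_r dr .
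\]
We obtain Kato's inequality in the form
\begin{equation}\label{kato}
\frac d{dt}\int|q|\phi\,dr\le\int I\,dr,\qquad I:=|q|\Big(\phi_t+|c||\phi_r|-\frac{\phi_r}r\Big)+|\gamma|\Big(\frac{\phi_r}r\Big)_r .
\end{equation}

\medskip\noindent{\bf Step 2: choice of the weight.}
Let $\zeta$ be a smooth function supported in $(a,\ell)$ that increases to $1$ on $[a,2a]$, equals $1$ on $[2a,\ell/2]$, and decreases afterwards. Fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. We take
\[
\phi(t,r)=\phi_1(r)\,\chi\Big(\frac{r+\nu t}b\Big),\qquad\phi_1(r)=\int_0^rs^2e^{-|c|s}\zeta(s)\,ds .
\]
The factor $\chi$ equals $1$ for $r\le b/4$. The factor $\phi_1\le1$ is constant for $r\ge\ell$. On $K$ we have $\phi\ge k_1^3/10$.

For $r\le\ell$ we have $\phi=\phi_1$, $\phi_1'\ge0$ and $|c|\le1/r$. Using $|q|\ge|\gamma|/r$, we get
\[
I\le|\gamma|\Big[\Big(|c|-\frac1r\Big)\frac{\phi_1'}r+\Big(\frac{\phi_1'}r\Big)'\Big]=|\gamma|\,re^{-|c|r}\zeta'\le2\pi a\,(\zeta')_+ .
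\]
This region therefore contributes at most $2\pi a$ to $\int I\,dr$.

For $r\ge\ell$ we have $\phi_r\le0$ and $\phi_t=\nu\phi_r$. The coefficient of $|q|$ in $I$ is then $|\phi_r|(|c|+1/r-\nu)\le0$. The function $\phi_r$ is supported in $[b/4,b]$, where $|(\phi_r/r)_r|\le Cb^{-3}$. By \eqref{gam}, this region contributes at most $Cb^{-2}$.

Since $q(0,\cdot)=0$, we conclude that
\begin{equation}\label{L1}
\int_K|z_r(t,r)|\,dr\le C(a+b^{-2})\qquad\text{for }0\le t\le T .
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.}
Fix a smooth $\eta\ge0$ supported in $K$ with $\int\eta=1$. By \eqref{z} and \eqref{gam},
\[
\Big|\frac d{dt}\int z\eta\,dr\Big|=\Big|\int\big(hq\eta-\gamma\,(\eta/r)'\big)dr\Big|\le C\int_K|q|\,dr .
\]
Together with \eqref{L1}, this bounds both a mean value of $z$ on $K$ and its oscillation by $C(a+b^{-2})$.
\end{proof}

\subsection{Stability in $L^2$}

\begin{pro}\label{pro:L2}
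Let $g_0,g_1\in C^\infty(\T_J)$ be bounded in absolute value by $M$. For $0\le t\le T$,
\[
\|S_Jg_1(t)-S_Jg_0(t)\|_{L^2(\T_J)}\le C\|g_1-g_0\|_{L^2(\T_J)},
\]
where $C$ depends only on $c$, $\rho$, $T$ and $M$.
\end{pro}

\begin{proof}
For $s\in[0,1]$, let $w=S_J((1-s)g_0+sg_1)$ and $z=\partial_sw$. It suffices to prove that $\|z(t)\|_{L^2}\le C\|z(0)\|_{L^2}$, and then to integrate in $s$. Below, the constants in $O(\cdot)$ depend only on $c,\rho,T,M$. By \eqref{sup}, $w=O(1)$. We set
\[
p=w_x,\qquad\alpha=\arctan(\rho p),\qquad\lambda=\frac{2c}\pi,\qquad\omega=e^{\lambda\rho w},\qquad m=\lambda\alpha+\frac1\rho .
\]
The weight $\omega$ lies between two positive constants, and $\omega_x=\lambda\omega\rho p+O(1)$.

\medskip\noindent{\bf Step 1: the weight.}
We have $\rho Aw_{xx}=\alpha_x-\rho'pA=\alpha_x+O(1)$. The function $y\mapsto\sqrt{1+y^2}-\frac2\pi y\arctan y$ is bounded on $\R$. Hence \eqref{P} gives
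\[
\rho w_t=\alpha_x+\lambda\rho p\,\alpha+p+O(1),
\]
and so
\begin{equation}\label{om}
\omega_t=\lambda\omega(\alpha_x+\lambda\rho p\,\alpha+p)+O(1)=(m\omega)_x+O(1).
\end{equation}

\medskip\noindent{\bf Step 2: the linearized equation.}
Differentiating \eqref{P} in $s$ gives $z_t=(Az_x)_x+\beta z_x$, with $\beta=B_p-\rho'A_r$. By \eqref{coef},
\[
\beta-m=c\Big(\sin\alpha-\frac{2\alpha}\pi\Big)+O(A)=O(\cos\alpha),
\]
because $\sin\alpha-2\alpha/\pi$ vanishes at $\alpha=\pm\pi/2$. Also $A\omega_x=O(\cos\alpha)$, since $A\rho p=\sin\alpha\cos\alpha$. Using \eqref{om} and integrating by parts, we obtain
\begin{align*}
\frac d{dt}\int\omega z^2&=\int\Big(-2\omega Az_x^2+2\big[\omega(\beta-m)-A\omega_x\big]zz_x+O(1)z^2\Big)\\
&\le\int\Big(-2\omega\cos^2\alpha\;z_x^2+C\cos\alpha\,|z||z_x|+Cz^2\Big)\le C\int\omega z^2 .
\end{align*}
Gronwall's lemma ends the proof.
\end{proof}

\section{Comparison principle for general solutions}\label{s:comp}

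We first extend $S_J$ to $L^\infty(\T_J)$. Say that $g_n\to g$ \emph{boundedly} if the $g_n$ are uniformly bounded and converge to $g$ in $L^2$. If the $g_n$ are smooth, Proposition~\ref{pro:L2} shows that $S_Jg_n$ converges in $C([0,T];L^2)$ for every $T$. The limit depends only on $g$, and we call it $S_Jg$.

By mollification, the extended operator still preserves order and satisfies \eqref{sup} and Proposition~\ref{pro:L2}. By Lemma~\ref{lem:int}, $S_Jg$ is a smooth solution of \eqref{E} in $(0,\infty)\times(a,b)$. The same lemma gives, for arbitrary $g_n\in L^\infty(\T_J)$,
\begin{equation}\label{conv}
g_n\to g\ \text{boundedly}\quad\Longrightarrow\quad S_Jg_n\to S_Jg\ \text{locally uniformly in }(0,\infty)\times(a,b).
\end{equation}
When $g$ is a function of $r$, we restrict it to $J$ and extend it by zero before applying $S_J$.

\begin{pro}[Local comparison]\label{pro:loc}
Given $T<\infty$ and $K$, there is $C=C(c,T,K)$ with the following property. Let $J=[a,b]$ with $a\le1/C$ and $b\ge C$, and let $g\in L^\infty(\T_J)$. If $u$ is a sub-solution on $[0,T)\times J$ and $u(0,\cdot)\le g$ a.e.\ in $J$, then
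\[
u\le S_Jg+C(a+b^{-2})\qquad\text{on }(0,T)\times K .
\]
The symmetric statement holds for super-solutions.
\end{pro}

\begin{proof}
{\bf Step 1: smooth data.}
Assume that $g$ is smooth and that $u(0,\cdot)\le g$ everywhere in $J$. Fix $T'<T$ and set $J'=[2a,b/2]$. Let $\chi\ge0$ be smooth on $\T_J$, equal to $1$ at $a$ and $b$, and equal to $0$ near $J'$.

Since $u$ is bounded above on $[0,T']\times J$, we can choose $\Lambda\ge0$ so that $z=S_Jg+\Lambda\chi$ lies above $u$ on the parabolic boundary of this rectangle. The function $z_t-F(\rho,z_x,z_{xx})$ is bounded on $[0,T]\times\T_J$ and vanishes near $J'$. It is therefore at most some smooth $f(x)\ge0$ that vanishes on $J'$.

Let $w$ solve \eqref{P} with this $f$ and with initial value $z(0,\cdot)$. The classical maximum principle gives $w\ge z$. Since $w$ is a smooth super-solution of \eqref{E} for $r\in J$, we get $u\le w$ on $[0,T')\times J$.

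On $J'$, the functions $w$ and $S_Jg$ solve \eqref{E} and have the same initial values. By Proposition~\ref{pro:key}, $w\le S_Jg+C(a+b^{-2})$ on $[0,T]\times K$. The constant does not depend on $\Lambda$, $f$ or $T'$, so we may let $T'\to T$.

\medskip\noindent{\bf Step 2: general data.}
Set $\tilde g=\max(u(0,\cdot),-\|g\|_\infty)$ on $J$, and $\tilde g=g$ elsewhere. Then $\tilde g\le g$ a.e. Since $\tilde g$ is bounded, and upper semi-continuous on $J$, there are smooth $g_n\to\tilde g$ boundedly with $g_n\ge\tilde g$ everywhere in $J$. Apply Step~1 to $g_n$, and use \eqref{conv} and $S_J\tilde g\le S_Jg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We may assume $T<\infty$. Fix $K$, and let $J$ be as in Proposition~\ref{pro:loc}. The function
\[
g=\max\Big(u(0,\cdot),\ \min_Jv(0,\cdot)\Big)
\]
is bounded on $J$, and $u(0,\cdot)\le g\le v(0,\cdot)$ a.e.\ in $J$. Comparing both $u$ and $v$ with $S_Jg$ gives $u-v\le2C(a+b^{-2})$ on $(0,T)\times K$. Now let $a\to0$ and $b\to\infty$.
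\end{proof}

\section{Construction of a classical solution}\label{s:ex}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:cauchy}, except (i)]
Fix $T$ and $K$, and let $J$ be as in Proposition~\ref{pro:loc}. Let $w$ be a solution on $(0,\infty)\times J$ that is bounded for bounded times and satisfies $w(s,\cdot)\to u_0$ in $L^1(J)$ as $s\to0$. We apply Proposition~\ref{pro:loc} to $w(s+\cdot,\cdot)$ with $g=w(s,\cdot)$. Letting $s\to0$ and using \eqref{conv}, we find
\begin{equation}\label{close}
|w-S_Ju_0|\le C(a+b^{-2})\qquad\text{on }(0,T)\times K .
\end{equation}
Uniqueness follows by letting $a\to0$ and $b\to\infty$.

For existence, let $w_n=S_{[1/n,n]}u_0$. By \eqref{close}, $|w_m-w_n|\le C/n$ on $(0,T)\times K$ for $m>n$ large. Hence $w_n$ converges uniformly on each such set to a function $u$. By Lemma~\ref{lem:int}, $u$ is a smooth solution in $(0,\infty)^2$. It inherits from the $w_n$ their boundedness on $(0,T)\times K$, their initial value in $L^1(K)$, and their monotonicity in $u_0$. The rest of (iii) is Proposition~\ref{pro:loc} in the limit $n\to\infty$.

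Finally, let $u_0$ be continuous at $r_0$. For large $n$, the datum of $w_n$ lies between two smooth functions whose values at $r_0$ are arbitrarily close to $u_0(r_0)$. Since $S_J$ preserves order, $w_n$ satisfies (ii). By uniform convergence, so does $u$.
\end{proof}

\subsection{A gradient estimate at the origin}

\begin{pro}\label{pro:tip}
Let $u$ be any smooth solution of \eqref{E} in $(0,\infty)^2$, and let $0<\tau<T<\infty$. There is $\e>0$ such that $|u_r|\le1/\e$ on $[\tau,T]\times(0,\e]$.
\end{pro}

\begin{proof}
{\bf Step 1: the equation for $\sigma$.}
We have $\sigma_t=r\cos^3\alpha\;u_{rt}$. Differentiating the second form of \eqref{div} gives
\begin{equation}\label{sig}
\sigma_t=(1-\sigma^2)\Big(V_r-\frac Vr\Big)+\sigma\sigma_rV,\qquad V=c+\sigma_r+\frac\sigma r .
\end{equation}
Let $\e>0$, let $R(t)>0$ solve $R'=-c-1/R$, and set
\[
\beta(t,r)=\frac{r^2+R^2-\e^2}{2Rr}=1-\frac{\e^2-(r-R)^2}{2Rr}.
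\]
This is the function $\sigma$ of a circle of radius $R$ whose centre is at distance $\e$ from the origin.

We have $\beta_r+\beta/r=1/R$. With $\beta$ in place of $\sigma$, the right-hand side of \eqref{sig} is therefore $(c+1/R)(\beta/R-1/r)$. On the other hand, $\beta_t=R'(1/r-\beta/R)$. Hence $\beta$ solves \eqref{sig}.

\medskip\noindent{\bf Step 2: comparison.}
Fix $R_0>0$ with $|c|R_0\le\frac12$ and $R_0^2\le\tau/2$. Let $\bar\sigma<1$ be the maximum of $|\sigma|$ on $[\tau/2,T]\times[R_0/2,3R_0/2]$. Choose $\e\le R_0/2$ with $\e^2/R_0^2\le1-\bar\sigma$.

Let $t_1\in[\tau,T]$ and take $R(t_1)=\e$. Since $(R^2)'\le-1$ as long as $R\le R_0$, there is $t_0\in[\tau/2,t_1)$ with $R(t_0)=R_0$. For $t'\in(t_0,t_1)$, the set
\[
Q=\{t_0\le t\le t',\ |r-R(t)|\le\e\}
\]
is a compact subset of $(0,\infty)^2$. On its lateral boundary, $\beta=1>\sigma$. At $t=t_0$, we have $\beta\ge1-\e^2/R_0^2\ge\sigma$.

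The difference $\sigma-\beta$ solves in $Q$ a linear homogeneous equation with bounded coefficients and diffusion coefficient $1-\sigma^2>0$. The maximum principle gives $\sigma\le\beta$ in $Q$. Letting $t'\to t_1$, we obtain $\sigma(t_1,r)\le r/(2\e)$ for $0<r<2\e$. By symmetry, the same bound holds for $-\sigma$. For $r\le\e$, this gives $|u_r|=|\sigma|/(r\sqrt{1-\sigma^2})\le1/\e$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cauchy}(i)}

By Proposition~\ref{pro:tip}, the functions $u$ and $\alpha$ extend continuously to $(0,\infty)\times[0,\infty)$, with $\alpha(t,0)=0$. Fix $t_1>0$. After adding a constant, we may assume $u(t_1,0)=0$.

Set $x=r\cos u$ and $y=r\sin u$. Near $(t_1,0)$ we have $x_r\ge\frac12$. The curve is thus a graph $y=f(t,x)$ on a rectangle $Q=[t_1-\delta,t_1+\delta]\times[0,\delta]$. Both $f$ and $f_x=\tan(u+\alpha)$ are continuous on $Q$. For $x>0$, the function $f$ is smooth, and \eqref{law} reads
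\[
f_t=\frac{f_{xx}}{1+f_x^2}+c\sqrt{1+f_x^2},\qquad\text{with}\quad f(t,0)=0 .
\]

Let $\zeta$ be a smooth cut-off equal to $1$ near $(t_1,0)$ and to $0$ near $\{t=t_1-\delta\}\cup\{x=\delta\}$. Then $\zeta f$ vanishes on the parabolic boundary of $Q$. It solves a linear, uniformly parabolic equation whose coefficient and right-hand side are continuous on $Q$. This Dirichlet problem has a solution in $W^{1,2;p}(Q)$ for every $p<\infty$ \cite[Ch.~IV, Thm.~9.1]{LSU}. By the maximum principle, that solution is $\zeta f$.

It follows that $f_x$ is H\"older continuous up to $x=0$. The Schauder theory for the Dirichlet problem \cite[Ch.~IV, Thm.~5.2]{LSU}, applied repeatedly with smaller cut-offs, shows that $f$ is smooth up to $x=0$ near $t_1$.

Since $f(t,0)=0$, we can write $f=xk$ with $k$ smooth. Then $u=\arctan k$, and $r=x\sqrt{1+k^2}$ is a smooth change of variable. So $u$ is smooth up to $r=0$. Setting $r=0$ in \eqref{E} gives $c+2u_r(t,0)=0$. \qed

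\subsection{Proof of Proposition~\ref{pro:blow}}

Choose $0<\gamma<c$ and $\mu>\pi/2$ with $\mu/\gamma<N$. For small $\delta>0$, let
\[
s(t)=\sqrt{1-2t},\qquad d(t)=\delta+\gamma t,\qquad\xi=\frac{r-s}d,\qquad\Phi(\xi)=\frac2\pi\ln\cos\frac{\pi\xi}2 .
\]
Here $\Phi\le0$ is the grim reaper profile, and $\Phi''=-\frac\pi2(1+\Phi'^2)$. For $|\xi|<1$, set
\[
w=N\ln\frac1\delta-\frac\mu\gamma\ln\frac d\delta+d\,\Phi(\xi).
\]
Then $w_r=\Phi'$ and $w_{rr}=\Phi''/d$, so that
\begin{align*}
w_t&\le\gamma|\Phi'|+\frac{\Phi'}s-\frac\mu d,\\
F(r,w_r,w_{rr})&\ge c|\Phi'|+\frac{\Phi'}r-\frac1{2r^2}-\frac\pi{2d}\max(1,r^{-2}).
\end{align*}
For small $t$ and $\delta$, the numbers $r$ and $s$ are close to $1$ and $d$ is small. Hence there is $T>0$ such that $w_t\le F(r,w_r,w_{rr})$ whenever $t,\delta<T$.

The constant $0$ is a sub-solution because $c>0$. Thus $w_+$, extended by zero, is a continuous sub-solution. At $t=0$ it lies below $\min(u_0,M)$ as soon as $M\ge N\ln(1/\delta)$. As $\delta\to0$, we have $w\to+\infty$ on $\{0<t<T,\ |r-s(t)|<\gamma t\}$. The conclusion follows from Theorem~\ref{th:cauchy}(iii). \qed

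\section{More general shapes}\label{s:ls}

Sub- and super-solutions of \eqref{LS} are real-valued, semi-continuous, and understood as in \cite{CGG,Gi}. Where the gradient of the test function vanishes, the inequality is only required for some unit vector in place of $\widehat{D\phi}^\perp$. The map $U\mapsto-U(t,r,-\theta)$ changes $c$ into $-c$ and exchanges sub- and super-solutions.

\subsection{Proof of Theorem~\ref{th:ls}(i)}

Assume that $U>\lambda_1>\lambda_2>V$ at some point $(\bar t,\bar r,\bar\theta)$. Then $\bar t>0$. Define
\[
u(t,r)=\max\{-\theta:U(t,r,\theta)\ge\lambda_1\},\qquad v(t,r)=\min\{-\theta:V(t,r,\theta)\le\lambda_2\}.
\]
Since $U-\theta$ and $V-\theta$ are periodic and semi-continuous, $u$ and $v$ are finite, and respectively upper and lower semi-continuous.

Since \eqref{LS} is geometric, the indicator function of $\{U\ge\lambda_1\}$ is a sub-solution of it \cite[Ch.~4]{Gi}. If $\phi$ touches $u$ from above at $(t,r)$, then $1+\theta+\phi$ touches this indicator function from above at $(t,r,-u(t,r))$. Hence $u$ is a sub-solution of \eqref{E}. In the same way, $v$ is a super-solution.

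Define $g_1$ and $g_2$ by the same formulas as $u$ and $v$, with $U_0$ in place of $U$ and $V$. These functions are measurable and locally bounded. Since $U_0$ is non-decreasing in $\theta$, we have $u(0,\cdot)\le g_1<g_2\le v(0,\cdot)$.

Let $w_1,w_2$ be the solutions with data $g_1,g_2$. Theorem~\ref{th:cauchy}(iii) gives $u\le w_1\le w_2\le v$ for $t>0$. The strong maximum principle gives $w_1<w_2$, since otherwise $g_1=g_2$ a.e. This contradicts $v(\bar t,\bar r)\le-\bar\theta\le u(\bar t,\bar r)$. \qed

\subsection{Proof of Theorem~\ref{th:ls}(ii)}

By the symmetry above and a parabolic rescaling, we may assume $0\le c\le\frac1{10}$.

\medskip\noindent{\bf Step 1: moving sets.}
Call a relatively closed set $E\subset[0,T)\times\Omega$ a \emph{$c$-barrier} if, near each $(t,X)\in E$ with $t>0$, there is a smooth $\varphi$ such that:
\begin{itemize}
\item $\varphi(t,X)\ge0$, and $E$ contains all nearby points $(s,Y)$ with $s\le t$ and $\varphi(s,Y)\ge0$;
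\item if $\varphi(t,X)=0$, then $D\varphi\ne0$ and $\varphi_t\le H_c[\varphi]$ at $(t,X)$.
\end{itemize}
Suppose that a smooth $\phi$ has a local minimum relative to a $c$-barrier at such a point. Then $\phi$ satisfies the sub-solution inequality there. This is clear if $\varphi(t,X)>0$. Otherwise, Lagrange's conditions give $\mu\ge0$ with
\[
D\phi=\mu D\varphi,\qquad\phi_t\le\mu\varphi_t,\qquad e\cdot D^2\phi\,e\ge\mu\,e\cdot D^2\varphi\,e\quad\text{for }e=\widehat{D\varphi}^\perp,
\]
and the inequality follows.

Let $t_1>0$ be small and $T=2t_1$. The plane disc
\[
D_t=\{|X-1|^2<1+2(t_1-t)\}
\]
shrinks by curvature, and its boundary crosses the origin at time $t_1$. Let $\mathcal B_t,\mathcal B'_t\subset\Omega$ be the closed discs of radius $\frac14-6t\ge\frac15$ centred at $(r,\theta)=(\sqrt2,-\frac{7\pi}4)$ and $(\frac1{\sqrt2},-\frac\pi4)$ respectively. Both are $(\pm c)$-barriers, since $6\ge5+c$. Define
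\begin{align*}
E_t&=\{\theta\ge0\}\cup\{\theta\ge-\tfrac{7\pi}4,\ X\notin D_t\}\cup\mathcal B_t&&\text{for }t\le t_1,\\
E_t&=\{\theta\ge0\}\cup\{\theta\ge-\pi,\ X\notin D_t\}&&\text{for }t>t_1,\\
G_t&=\{r\le\tfrac1{\sqrt2},\ |\theta+\tfrac\pi4|\le\tfrac1{10}+cr\}\cup\mathcal B'_t&&\text{for all }t .
\end{align*}
The corresponding space-time sets $E$ and $G$ are closed.

The set $E$ is a $c$-barrier. Indeed, as $c\ge0$, both $\varphi=\theta+\text{const}$ and $\varphi=|X-1|^2+2t+\text{const}$ satisfy $\varphi_t\le H_c[\varphi]$. It remains to consider the corner of the second set in the definition of $E_t$. For $t\le t_1$, the ray $\theta=-\frac{7\pi}4$ meets $\partial D_t$ at a single point. This point is close to the centre of $\mathcal B_t$ if $t_1$ is small, so it is interior to $\mathcal B_t$. For $t>t_1$, the ray $\theta=-\pi$ does not meet $\overline{D_t}$.

The set $G$ is a $(-c)$-barrier. On the two sides of the sector we use $\varphi=\pm\theta+cr+\text{const}$, for which
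\[
H_{-c}[\varphi]=\frac cr\Big(1+\frac1{1+c^2r^2}-\sqrt{1+c^2r^2}\Big)\ge0\qquad\text{when }cr\le1 .
\]
The end $r=1/\sqrt2$ of the sector is within distance $0.13$ of the centre of $\mathcal B'_t$, so it is interior to $\mathcal B_t'$.

We record three further properties.
\begin{itemize}
\item[(a)] $E_t\subset\{\theta\ge-2\pi\}$.
\item[(b)] $G_t\subset G_0\subset\{-\frac\pi2<\theta<-\frac25\}$, and the projection of $G_0$ lies in $\{|X-1|<1\}$.
\item[(c)] For $t>t_1$, both $E_t$ and $G_t$ contain $\{|\theta+\frac\pi4|<\frac1{10},\ r<\operatorname{dist}(0,D_t)\}$.
\end{itemize}

\medskip\noindent{\bf Step 2: the initial datum.}
The disc $D_{t_1/2}$ contains the origin. The projections of $G_0$ and $\mathcal B_0$ lie in disjoint closed sectors. By (b), we can therefore find a smooth $2\pi$-periodic $R(\theta)>0$ with two properties: the set $\{r\le R(\theta)\}$ lies in $D_{t_1/2}$ and misses $\mathcal B_0$, and $s_0:=\sup_{G_0}r/R(\theta)<1$.

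Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,s_0]$ and $\chi=1$ on $[1,\infty)$. Let $h\in C^\infty([0,\infty))$ be supported in $[0,s_0\min R)$, with $|h|\le\frac1{10}$ and $h'(0)=-c/2$. We set
\[
U_0=\theta+2\pi\chi\big(r/R(\theta)\big)+h(r).
\]
Where $\chi'>0$ we have $\partial_rU_0>0$, and elsewhere $\partial_\theta U_0=1$. So $U_0$ has no critical point. The level set $\{U_0=\lambda\}$ is the spiral $\theta=\lambda-h(r)$ for $r\le s_0\min R$. It continues as the curve $\theta=\lambda-2\pi\chi(s)$, $r=sR(\theta)$. It is thus a smooth curve from the origin to infinity. Its projection to the plane is embedded, since it is disjoint from its translates by $2\pi\Z\setminus\{0\}$.

By construction and (a), (b), we have
\begin{equation}\label{levels}
\begin{gathered}
U_0\ge-\tfrac1{10}\ \text{ on }E_t\text{ for }t\le t_1/2,\qquad U_0\ge-2\pi-\tfrac1{10}\ \text{ on every }E_t,\\
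U_0\le-\tfrac3{10}\ \text{ on every }G_t .
\end{gathered}
\end{equation}
The function $H_c[U_0]$ is bounded. Indeed, it equals $c/r$ for large $r$, and near $r=0$ it equals $F(r,h',h'')$, which is bounded because $c+2h'(0)=0$. Fix $\Lambda\ge\sup|H_c[U_0]|+4\pi/t_1$. Then $W^-=U_0-\Lambda t$ is a sub-solution and $W^+=U_0+\Lambda t$ is a super-solution.

\medskip\noindent{\bf Step 3: conclusion.}
With $k$ ranging over $\Z$, define
\begin{align*}
\underline U&=\max\Big(W^-,\ \sup\{2\pi k-\tfrac1{10}:(r,\theta-2\pi k)\in E_t\}\Big),\\
\overline U&=\min\Big(W^+,\ \inf\{2\pi k-\tfrac3{10}:(r,\theta-2\pi k)\in G_t\}\Big),
\end{align*}
where $\inf\emptyset=+\infty$. Locally, only finitely many $k$ matter. These functions are respectively upper and lower semi-continuous, and they have the required periodicity. By \eqref{levels} and the choice of $\Lambda$, both lie between $W^-$ and $W^+$.

A test function touching $\underline U$ from above either touches $W^-$ or has a local minimum relative to a translate of $E$. By Step~1, $\underline U$ is a sub-solution. Likewise, if $\phi$ touches $\overline U$ from below, then either $\phi$ touches $W^+$, or $-\phi$ has a local minimum relative to a translate of $G$. So $\overline U$ is a super-solution.

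On the open set described in (c), we have $\underline U\ge-\frac1{10}$ and $\overline U\le-\frac3{10}$. \qed

\begin{rem}\label{rem:perron}
Between a sub-solution and a larger super-solution, Perron's method \cite{Is,CGG} produces a function whose upper envelope is a sub-solution and whose lower envelope is a super-solution. Apply it, for the unknown $U-\theta$ on the punctured plane, to the pairs $\underline U\le W^+$ and $W^-\le\overline U$. We get two such solutions with $|U-U_0|\le\Lambda t$ that differ by at least $\frac15$ on an open set. We do not claim that they are continuous for $t>0$.
\end{rem}

\appendix
\section{Appendix: proof of Lemma~\ref{lem:int}}

It is enough to bound the gradient locally. Indeed, $p=w_r$ then solves the uniformly parabolic equation $p_t=(Ap_r+B)_r$, and the interior H\"older and Schauder estimates of \cite{LSU} bound all derivatives. For the gradient we adapt Korevaar's cut-off method \cite{Ko}; see \cite{ES3} for the case of unforced graphs.

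After a time shift, let $w$ be a smooth solution on $Q=[0,\tau]\times[r_0-\delta,r_0+\delta]$, with $r_0>\delta$ and $|w|\le M$. By symmetry, it suffices to bound $p(\tau,r_0)$ from above. The constants below depend only on $c,M,\tau,r_0,\delta$, and are locally uniform in these parameters. For $k\ge1$, set
\[
\varphi=\frac{w-M}{4M}+\frac t\tau\Big(1-\frac{(r-r_0)^2}{\delta^2}\Big),\qquad\eta=e^{k\varphi}-1,\qquad N=\max_Q\,p\,\eta_+ .
\]
Then $\varphi\le1$ in $Q$, $\varphi\le0$ on the parabolic boundary, and $\varphi(\tau,r_0)\ge\frac12$. So it suffices to bound $N$ for one value of $k$.

Assume $N>0$. At a maximum point we have $\eta>0$, $p\ge Ne^{-k}$, $\eta p_r=-p\eta_r$ and $(p\eta)_t-A(p\eta)_{rr}\ge0$. We use the equation
\[
p_t-Ap_{rr}=A_pp_r^2+(A_r+B_p)p_r+B_r
\]
and the identity $pA_p+2A=2A^2$. After dividing by $p$, we get
\[
0\le\eta_t-A\eta_{rr}-(A_r+B_p)\eta_r+2A^2\frac{\eta_r^2}\eta+\eta\frac{B_r}p .
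\]
Dividing by $ke^{k\varphi}$ turns this into
\begin{equation}\label{kor}
kA\varphi_r^2\Big(1-\frac{2Ae^{k\varphi}}\eta\Big)\le\varphi_t-A\varphi_{rr}-(A_r+B_p)\varphi_r+\frac{\eta B_r}{ke^{k\varphi}p}.
\end{equation}

By \eqref{coef} and \eqref{coef2}, for $p\ge1$ the right-hand side equals $(B-pB_p)/(4M)+O(1)$. It is thus at most a constant $C_1$ independent of $k$. As $p\to\infty$, we have $A\varphi_r^2\to(4Mr)^{-2}$ uniformly. So $A\varphi_r^2\ge c_1>0$ for $p\ge C_2$, with $c_1$ and $C_2$ independent of $k$. Fix $k\ge1$ with $kc_1>2C_1$.

Finally, $A/\eta\le1/(r^2pN)$. If $N$ exceeds a constant depending only on $k$ and the parameters, then $p\ge\max(1,C_2)$ and the bracket in \eqref{kor} is at least $\frac12$. This gives $kc_1\le2C_1$, a contradiction. \qed

\end{document}
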